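\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Why are Most Digraphs with Ring Structure Essentially Cyclic?\\
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is called essentially cyclic when it has a non-real Laplacian
eigenvalue. Agaev and Chebotarev proved that deleting arcs of one direction
from a bidirectional ring produces an essentially cyclic digraph, with exactly
three exceptions: no arc, one arc, or two most distant arcs are deleted. We give
a short self-contained proof of this theorem, including the spectra of the
exceptional digraphs. If the spectrum is real, then Rolle's theorem locates the
second smallest eigenvalue, and two elementary inequalities at this single
point leave only the three exceptions. The same argument yields the companion
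theorem on products of Chebyshev polynomials of the second kind. We also confirm
a conjecture of Agaev and Chebotarev on weighted $4$-cycles and extend it to
cycles of any length.
\end{abstract}

\section{Introduction}
\label{s_intr}

The Laplacian matrix of a digraph is in general not symmetric, and some of its
eigenvalues may lie off the real axis. When this happens, the digraph is said to
be \emph{essentially cyclic}~\cite{AC}. The property matters in decentralized
control, where non-real eigenvalues make consensus algorithms oscillate. Some
sufficient conditions for it and for its absence can be found in~\cite{Yu}.

One class for which the answer is complete is that of the \emph{digraphs with
ring structure}. They are obtained from a pair of opposite Hamiltonian cycles by
deleting arcs from one of the two. The reality of their spectra was studied by
Agaev~\cite{Agaev}. Agaev and Chebotarev~\cite[Theorems~1--4]{AC} showed that
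such a digraph has a real Laplacian spectrum if and only if either at most one
arc is deleted, or exactly two arcs are deleted and they are as far apart as
possible. Their expression for the characteristic polynomial was later used
in~\cite{PCSI} to place the spectra of periodic rings on algebraic curves. We
know of no proof of the full classification other than that in~\cite{AC}.

The hard part of the theorem is to show that all the remaining digraphs are
essentially cyclic. Up to sign, the characteristic polynomial is $F-1$, where
$F$ is a product with one factor for each deleted arc. In~\cite{AC} it is proved
that $|F|<1$ on the whole interval between zero and the third root of~$F$. For
two factors, this takes a series of trigonometric estimates, followed by a study
of four possible arrangements of roots (Lemmas~4 and~5 there). More factors are
handled by an induction whose base has three cases (Lemma~8 there).

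The proof below replaces all this with an argument at one point. Suppose that
the spectrum is real and $x$ is the second smallest eigenvalue. By Rolle's
theorem, $F$ has at most two roots below~$x$. On the other hand, $F(x)=1$ forces
every factor of $F$ to have a root below~$x$. So there are at most two factors.
If there are two, then each has exactly one such root, and the formula for a
product of two cosines shows that their degrees differ by at most one.

Several ingredients come from~\cite{AC} and are proved again here: the product
formula, the trigonometric form of its factors, and the idea of examining the
derivative of $F$ between its three smallest roots. The two bounds used in our
Lemma~\ref{l_key} also occur in~\cite{AC}, in case~(c) of the proof of Lemma~8.
Our contribution is the root count just described and its use in the two-factor
case.

Section~\ref{s_not} fixes the notation, and Section~\ref{s_aux} contains three
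short lemmas. The classification and its counterpart for Chebyshev polynomials
are proved in Section~\ref{s_main}. Section~\ref{s_wei} treats weighted cycles,
and Section~\ref{s_con} matches our formulas for the spectra with those
of~\cite{AC}.

\section{Notation and basic results}
\label{s_not}

The Laplacian matrix $L$ of a digraph has zero row sums, and its off-diagonal
$(u,v)$ entry is minus the weight of the arc $(u,v)$, or zero if there is no
such arc. Outside Section~\ref{s_wei}, all weights equal~$1$. Roots and
eigenvalues are counted with multiplicity, and ``below $x$'' means ``strictly
less than~$x$.''

Let $n\ge3$. A \emph{digraph with ring structure} has vertices $1,\ldots,n$,
taken modulo~$n$, all the arcs $(v,v-1)$, and all but $K$ of the arcs $(v,v+1)$,
where $0\le K\le n$. If $K\ge1$, we rotate the labels so that the missing arcs
are $(v_k,v_k+1)$ with $1\le v_1<\dots<v_K=n$, and we put $v_0=0$ and
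\[
i_k=v_k-v_{k-1},\qquad k=1,\ldots,K.
\]
These positive integers sum to~$n$. They are the distances along the ring
between consecutive missing arcs or, equivalently, between consecutive vertices
of indegree~$1$.

Let $M_m$ be the tridiagonal $m\times m$ matrix with diagonal $(2,\ldots,2,1)$
and with $-1$ on both adjacent diagonals, and let $F_m(x)=\det(M_m-xI)$. (The
polynomial $Z_m$ of~\cite{AC} is $(-1)^mF_m$.) Expansion along the first row
gives
\begin{equation}
\label{e_rec}
F_m=(2-x)F_{m-1}-F_{m-2},\qquad F_0=1,\quad F_1=1-x.
\end{equation}
Whenever $x\in\,]0,4[$, we write
\[
x=4\sin^2t,\qquad t\in\,]0,\tfrac\pi2[.
\]
As $dx/dt>0$, this substitution preserves the order and the multiplicities of
roots. Since $2-x=2\cos2t$ and $1-x=\cos3t/\cos t$, the solution
of~\eqref{e_rec} is
\begin{equation}
\label{e_cos}
F_m(x)=\frac{\cos((2m+1)t)}{\cos t}.
\end{equation}
The numerator vanishes $m$ times on $]0,\frac\pi2[$. Hence all $m$ roots of
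$F_m$ lie in $]0,4[$, and in increasing order they are given by
\begin{equation}
\label{e_roots}
(2m+1)t=\frac\pi2,\ \frac{3\pi}2,\ \ldots,\ \frac{(2m-1)\pi}2.
\end{equation}

Finally, put
\[
F=F_{i_1}\cdots F_{i_K},
\]
and let $0<x_1\le\dots\le x_n<4$ be the roots of~$F$. By~\eqref{e_rec},
$F(0)=1$.

\section{Auxiliary lemmas}
\label{s_aux}

Lemma~\ref{l_det} identifies the eigenvalues with the solutions of $F(x)=1$.
Lemma~\ref{l_rolle}, a standard fact, locates these solutions when all of them
are real. Lemma~\ref{l_key} will bound the number of factors of~$F$.

\begin{lemma}
\label{l_det}
If $K\ge1$, then $\det(L-xI)=F(x)-1$.
\end{lemma}

\begin{proof}
Replace the $(1,n)$ entry of $L-xI$, which is $-1$, by zero. The resulting
matrix is block lower triangular with diagonal blocks $M_{i_k}-xI$, so its
determinant is $F(x)$. Deleting row~$1$ and column~$n$ leaves an upper
triangular matrix with $-1$ on the diagonal. Thus the cofactor of the replaced
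entry is $(-1)^{n+1}(-1)^{n-1}=1$, and restoring this entry subtracts $1$ from
the determinant.
\end{proof}

\begin{lemma}
\label{l_rolle}
Suppose that two real polynomials of degree $n$ differ by a constant and have
only real roots, $a_1\le\dots\le a_n$ and $b_1\le\dots\le b_n$. Then
$a_k\le b_{k+1}$ and $b_k\le a_{k+1}$ for $1\le k<n$.
\end{lemma}

\begin{proof}
By Rolle's theorem, the $k$th smallest root of their common derivative lies in
both $[a_k,a_{k+1}]$ and $[b_k,b_{k+1}]$.
\end{proof}

\begin{lemma}
\label{l_key}
Let $x\in\,]0,4[$ and $|F(x)|=1$. If $F$ has at most two roots below $x$, then
each of the factors $F_{i_1},\ldots,F_{i_K}$ has a root below~$x$.
\end{lemma}

\begin{proof}
A factor $F_m$ with no root below $x$ has $3t\le(2m+1)t\le\frac\pi2$
by~\eqref{e_roots}, so
\[
0\le F_m(x)\le\frac{\cos3t}{\cos t}=1-x<1.
\]
There are at most two other factors, and by~\eqref{e_cos} each of them is at
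most $1/\cos t$ in absolute value. If some factor had no root below $x$, we
would therefore get
\[
|F(x)|\le\frac{1-x}{\cos^2t}=\frac{1-x}{1-x/4}<1.\qedhere
\]
\end{proof}

\section{Essentially cyclic digraphs with ring structure}
\label{s_main}

We sort the digraphs by their number of arcs, $2n-K$. To describe the spectra,
let $S_q$ denote the list of the numbers $4\sin^2\frac{\pi k}q$, where $k$ is an
integer and $0<k<\frac q2$. It has $\lfloor\frac{q-1}2\rfloor$ entries, which
are the points $x\in\,]0,4[$ where $\sin(qt)=0$.

\subsection{The digraphs with $n$ arcs and with $2n$ arcs}

\begin{theorem}
\label{t_circ}
{\rm 1.} If $K=n$, then the Laplacian eigenvalues are
$1-e^{2\pi\mathrm{i}k/n}$, $k=1,\ldots,n$, and the digraph is essentially
cyclic.

{\rm 2.} If $K=0$, then they are $4\sin^2\frac{\pi k}n$, $k=1,\ldots,n$, and
the digraph is not essentially cyclic.
\end{theorem}

\begin{proof}
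The two Laplacian matrices are $I-Q$ and $2I-Q-Q^{-1}$, where $Q$ is the cyclic
shift, whose eigenvalues are the $n$th roots of unity.
\end{proof}

\subsection{The digraph with $2n-1$ arcs}

\begin{theorem}
\label{t_one}
If $K=1$, then the Laplacian spectrum consists of $0$, $S_n$, and $S_{n+1}$, so
the digraph is not essentially cyclic.
\end{theorem}

\begin{proof}
By~\eqref{e_cos},
\begin{equation}
\label{e_one}
(1-F(x))\cos t=\cos t-\cos((2n+1)t)=2\sin(nt)\sin((n+1)t).
\end{equation}
Thus $S_n$ and $S_{n+1}$ supply $n-1$ roots of $F-1$, and the remaining root
is~$0$. Now apply Lemma~\ref{l_det}.
\end{proof}

\subsection{The digraphs with at most $2n-2$ arcs}

For $K=2$, put $d=|i_1-i_2|$. Then \eqref{e_cos} and the identity
$\cos(u+v)\cos(u-v)=\cos^2v-\sin^2u$ give
\begin{equation}
\label{e_two}
F(x)\cos^2t=\cos^2(dt)-\sin^2((n+1)t).
\end{equation}

\begin{theorem}
\label{t_main}
Let $K\ge2$.

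{\rm 1.} If the Laplacian spectrum is real, then $K=2$ and $|i_1-i_2|\le1$.

{\rm 2.} Conversely, if $K=2$ and $|i_1-i_2|\le1$, then the spectrum is real. It
consists of $0$, $S_n$, and $S_{n+2}$ when $n$ is even, and of $0$ and two
copies of $S_{n+1}$ when $n$ is odd.
\end{theorem}

\begin{proof}
1. Let $x$ be the second smallest eigenvalue. By Lemma~\ref{l_det}, $F(x)=1$,
and Lemma~\ref{l_rolle}, applied to $F$ and $F-1$, gives $x_1\le x\le x_3$. So
$x\in\,]0,4[$, and $F$ has at most two roots below~$x$. By Lemma~\ref{l_key},
each of the $K\ge2$ factors has at least one. Hence $K=2$, and each factor has
exactly one root below~$x$.

By~\eqref{e_roots}, both $(2i_1+1)t$ and $(2i_2+1)t$ then lie in
$]\frac\pi2,\frac{3\pi}2]$. They differ by $2dt$, so $dt<\frac\pi2$. Moreover,
\eqref{e_two} with $F(x)=1$ gives $\cos^2t\le\cos^2(dt)$. Since $\cos^2$ is
strictly decreasing on $[0,\frac\pi2]$, we obtain $dt\le t$, that is, $d\le1$.

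2. Here $d=0$ if $n$ is even and $d=1$ if $n$ is odd, and \eqref{e_two} becomes
\begin{equation}
\label{e_bal}
(1-F(x))\cos^2t=
\begin{cases}
\sin^2((n+1)t)-\sin^2t=\sin(nt)\sin((n+2)t),& d=0,\\[2pt]
\sin^2((n+1)t),& d=1.
\end{cases}
\end{equation}
In either case the two stated lists supply $n-1$ roots of $F-1$, and the
remaining root is~$0$.
\end{proof}

This completes the proof of the Agaev--Chebotarev theorem. By
Theorems~\ref{t_circ}--\ref{t_main}, a digraph with ring structure has a real
Laplacian spectrum precisely when
\begin{itemize}
\item no arc is missing, or
\item one arc is missing, or
\item two arcs are missing, and they divide the ring into parts with
$\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ vertices.
\end{itemize}

With a few more lines we recover Theorem~5 of~\cite{AC}. Let $P_m$ be the scaled
Chebyshev polynomial of the second kind, defined by
$P_m(2\cos\varphi)=\sin((m+1)\varphi)/\sin\varphi$.

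\begin{theorem}
\label{t_cheb}
Let $K,i_1,\ldots,i_K$ be positive integers and $p\in\{0,1\}$. All roots of
$h(y)=\prod_{k=1}^KP_{2i_k}(y)+(-1)^p$ are real exactly in the following cases:

{\rm (a)} $K=1$;

{\rm (b)} $K=2$, $i_1=i_2$, and $p=1$;

{\rm (c)} $K=2$, $|i_1-i_2|=1$, and $p=0$.
\end{theorem}

\begin{proof}
Define $F$ as before, now allowing any $n=i_1+\dots+i_K\ge1$. Taking
$\varphi=\frac\pi2-t$ and using~\eqref{e_cos}, we find that
$P_{2m}(y)=(-1)^mF_m(y^2)$. Hence
\[
(-1)^nh(y)=F(y^2)+(-1)^{n+p}.
\]
Since $F(x)=\prod_{k=1}^n(1-x/x_k)>1$ for $x<0$, neither $F-1$ nor $F+1$ has a
negative root. So $h$ has only real roots if and only if $F+(-1)^{n+p}$ does.

Let $n+p$ be odd. For $n\ge3$, the claim follows from Lemma~\ref{l_det} and
Theorems~\ref{t_one} and~\ref{t_main}. For $n\le2$, we are in case (a) or~(b),
and \eqref{e_one} or \eqref{e_bal} still gives all the nonzero roots of $F-1$.

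Let $n+p$ be even, which excludes (b) and~(c). If $K=1$, then
\begin{equation}
\label{e_plus}
(1+F(x))\cos t=2\cos(nt)\cos((n+1)t)
\end{equation}
has $\lfloor\frac n2\rfloor+\lfloor\frac{n+1}2\rfloor=n$ zeros in
$]0,\frac\pi2[$, so all roots of $F+1$ are real. If $K\ge2$ and all roots of
$F+1$ were real, then by Lemma~\ref{l_rolle} the smallest of them would lie in
$]0,x_2]$. Then $F$ would have at most one root below it, whereas
Lemma~\ref{l_key} requires at least~$K$.
\end{proof}

The proof also gives the roots of $h$ in cases (a)--(c). They are $\pm2\sin t$,
where $t$ runs over the zeros in $]0,\frac\pi2[$ of \eqref{e_one},
\eqref{e_bal}, or \eqref{e_plus}, as appropriate, together with a double root
at $0$ when $n+p$ is odd.

\section{On the essential cyclicity of weighted cycles}
\label{s_wei}

By~\cite[Proposition~1]{AC}, a weighted directed $3$-cycle is essentially cyclic
exactly when the square roots of its weights are the sides of a non-degenerate
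triangle. It is conjectured in~\cite[Section~5]{AC} that this condition, imposed
on the three smallest weights, is sufficient for every weighted $4$-cycle.
Looking again at the second smallest eigenvalue, we can prove this for cycles of
any length.

\begin{theorem}
\label{t_wei}
Let a directed cycle on $n\ge3$ vertices carry the arc weights
$0<w_1\le\dots\le w_n$, in any order. If $\sqrt{w_3}<\sqrt{w_1}+\sqrt{w_2}$,
then it is essentially cyclic.
\end{theorem}

\begin{proof}
Only two permutations contribute to the determinant, and they give
\[
\det(L-xI)=\prod_{k=1}^n(w_k-x)-\prod_{k=1}^nw_k.
\]
Suppose that the spectrum is real. By Lemma~\ref{l_rolle}, the second smallest
eigenvalue $x$ lies in $[w_1,w_3]$. In the equality $\prod_k(1-x/w_k)=1$, the
factors with $k\ge4$ belong to $[0,1]$, so the product of the first three is at
least~$1$. Writing $a,b,c$ for $w_1,w_2,w_3$, we get
\[
0\le(a-x)(b-x)(c-x)-abc=-x\bigl(x^2-(a+b+c)x+ab+bc+ca\bigr).
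\]
But the quadratic on the right is positive everywhere, because its discriminant
is
\[
\bigl(c-(\sqrt a+\sqrt b)^2\bigr)\bigl(c-(\sqrt b-\sqrt a)^2\bigr)<0.
\]
Since $x>0$, this is a contradiction.
\end{proof}

\section{Concluding remarks}
\label{s_con}

Two remarks may help in comparing our formulas with those of~\cite{AC}.

1. In~\cite{AC}, the real spectra for $K=1,2$ are written with cosines; one
passes to that form by replacing $t$ with $\frac\pi2-t$. For even $q$, the list
$S_q$ consists of the numbers $4\cos^2\frac{\pi k}q$, $0<k<\frac q2$, so
Theorem~\ref{t_main} gives the spectra of \cite[Theorem~3]{AC}. For $K=1$, the
spectrum in \cite[Theorem~2]{AC} is
\[
4\cos^2\frac{\pi k}{2n+1-(-1)^{k+n}},\qquad k=1,\ldots,n.
\]
The terms with $n-k$ even are $0$ and $S_n$, and those with $n-k$ odd form
$S_{n+1}$.

2. For $K=0$, Theorem~1 in the arXiv version of~\cite{AC} lists the eigenvalues
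as $4\sin^2\frac{\pi k}{2n}$, $k=1,\ldots,n$. This list misses the
eigenvalue~$0$; the denominator should be $n$, as in Theorem~\ref{t_circ} above.
The classification is not affected.

\end{document}
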